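\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\DeclarePairedDelimiter\ceil\lceil\rceil
\DeclarePairedDelimiter\floor\lfloor\rfloor
\DeclareMathOperator{\mad}{mad}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cchi}{\chi_\star}

\begin{document}
\title[Tight Bounds for Clustered Colouring of Sparse Graphs]{Asymptotically Tight Bounds for\\ Clustered Colouring of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph colouring has \emph{clustering} $c$ if no monochromatic component has more than $c$ vertices. We prove that the clustered chromatic number of the class of graphs with thickness $t$ is $(\frac52+o(1))t$. This asymptotically solves the clustered version of the generalised earth-moon problem, where the known bounds were $2t+2$ and $3t+1$. We also show how a bound on the maximum degree affects graphs with maximum average degree $m$. With no such bound, the clustered chromatic number was recently shown to be $\floor{\frac m2}+1$. We prove that it is $(\frac13+o(1))m$ when the maximum degree is bounded by a sufficiently large constant, and $(\frac14+o(1))m$ when the maximum degree is $O(m)$. The proofs use no separators. Their main ingredient is a random greedy process that splits each neighbourhood into almost independent parts.
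\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper determines, to first order, how many colours are needed to break various sparse graphs into monochromatic pieces of bounded size. Colourings need not be proper. A \emph{monochromatic component} is a component of the subgraph induced by one colour class, and a colouring has \emph{clustering} $c$ if no monochromatic component has more than $c$ vertices. The \emph{clustered chromatic number} $\cchi(\mathcal G)$ of a graph class $\mathcal G$ is the least $k$ for which there is a constant $c$ such that all graphs in $\mathcal G$ are $k$-colourable with clustering $c$. We write $\mad(G)$ for the largest average degree of a subgraph of $G$. See \cite{Wood} for a survey.

Most tight results in this area concern classes with small separators, or classes whose extremal examples are tree-like. The classes considered here contain expanders, and the extremal examples are built from regular graphs of large girth.

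\subsection{Thickness}

A graph has \emph{thickness} at most $t$ if it is a union of $t$ planar graphs. Ringel's earth-moon problem asks for the largest chromatic number when $t=2$. Ossona de Mendez, Oum and Wood \cite{OOW} solved the defective version for all $t$: bounded monochromatic degree requires exactly $2t+1$ colours. For the clustered version, Wood \cite{Wood} proved a lower bound of $2t+2$ and asked for the true value. Hendrey and Wood \cite{HW} reduced the trivial upper bound of $6t$ to $4t$, and Theorem~\ref{Half} below gives $3t+1$. We show that neither $2$ nor $3$ is the right coefficient.

\begin{thm}[\S\ref{SecThickness}]
\label{Thickness}
The clustered chromatic number of the class of graphs with thickness at most $t$ is $(\frac52+o(1))t$. More precisely, it is at least $\ceil{\frac52t}+1$ for every $t\geq1$, and for fixed $\epsilon>0$ and large $t$, every such graph is $\ceil{(\frac52+\epsilon)t}$-colourable with clustering $O_\epsilon(t)$.
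\end{thm}

\subsection{Maximum Average Degree and Maximum Degree}

Let $\cA_m$ be the class of graphs with maximum average degree at most $m$. A construction of Havet and Sereni \cite{HS} gives $\cchi(\cA_m)\geq\floor{\frac m2}+1$, and Hendrey and Wood \cite{HW} proved that $\cchi(\cA_m)\leq\floor{\frac{2m}3}+1$. Grzesik, Kopfov\'a, Kucheriya, Li and Prorok recently closed this gap.

\begin{thm}[\cite{GKKLP}]
\label{Half}
$\cchi(\cA_m)=\floor{\frac m2}+1$ for every real $m>0$.
\end{thm}

In the examples for this lower bound, the maximum degree grows with the clustering. So it is natural to consider the class $\cA_{m,\Delta}$ of graphs in $\cA_m$ with maximum degree at most $\Delta$. The case $\Delta=m$ was studied by Alon, Ding, Oporowski and Vertigan \cite{ADOV} and by Haxell, Szab\'o and Tardos \cite{HST}. Their results place $\cchi(\cA_{m,m})$ between roughly $\frac14m$ and $(\frac13-\epsilon_0)m$, for a small constant $\epsilon_0>0$ and large $m$. We find two further regimes, both different from that of Theorem~\ref{Half}.

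\begin{thm}[\S\ref{SecMAD}, \S\ref{SecLower}]
\label{Quarter}
For fixed $C\geq1$, we have $\cchi(\cA_{m,Cm})=(\frac14+o(1))m$ as $m\to\infty$.
\end{thm}

\begin{thm}[\S\ref{SecMAD}, \S\ref{SecLower}]
\label{Third}
$\max_{\Delta}\cchi(\cA_{m,\Delta})=(\frac13+o(1))m$ as $m\to\infty$.
\end{thm}

Thus any bound on the maximum degree, however large, saves a third of the colours in Theorem~\ref{Half}, and a linear bound saves half of them.

\subsection{Generalisation}

The upper bounds in Theorems~\ref{Thickness} and~\ref{Quarter} are special cases of the following result. It says that the coefficients $\frac14$ and $\frac12$ can be applied to different edges of the same graph.

\begin{thm}[\S\ref{SecMAD}]
\label{Main}
For all $\epsilon\in(0,1)$ and $C\geq1$ there exists $C'$ such that the following holds for all sufficiently large $k$. If $G=G_1\cup G_2$, where $G_1$ has maximum degree at most $Ck$ and
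\[\tfrac14\mad(G_1)+\tfrac12\mad(G_2)\leq(1-\epsilon)k,\]
then $G$ is $k$-colourable with clustering $C'k$.
\end{thm}

All of our upper bounds are asymptotic, and they concern colouring from a common palette. We do not determine the lower-order terms, nor whether the same coefficients are correct for choosability.

\subsection{Method}

To see where $\frac14$ comes from, consider the line graph of a $2k$-regular graph. Each neighbourhood consists of two cliques. Colouring the edges of the underlying graph with stars means that each vertex of the line graph shares its colour freely in one of its cliques, and is alone in its colour in the other. We imitate this in an arbitrary graph. Each neighbourhood is split into \emph{ports}, with few short walks between different ports. A vertex may join a monochromatic component in one port, and must avoid its neighbours in the others. Each colour class is built by a random greedy process. The key estimate (Claim~\ref{Root}) is a linear lower bound on the \emph{square root} of the probability that a port is still free. It needs no information about the structure inside the port.

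Several ideas come from elsewhere. The vertex weights and the potential in Lemma~\ref{Split} are those of \cite{GKKLP}, which build on work of Zermelo and on the partitioning argument of Lov\'asz \cite{Lovasz}. Lemma~\ref{Pivot} is a version of pivot clustering \cite{ACN}. Lemma~\ref{Almost} uses the nibble method \cite{Rodl,PS}, and omitting periodic sets of levels is Baker's shifting technique \cite{Baker}. Line graphs of large girth were used for lower bounds in \cite{ADOV}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}

Graphs are finite and simple, $N(v)$ is the neighbourhood of $v$, $\Delta(G)$ is the maximum degree, and $[k]:=\{1,\dots,k\}$. A \emph{weighted graph} has a weight $w(v)>0$ on each vertex. The \emph{share} of $v$ in an edge $vu$ is
\[\sigma(v,u):=\frac{w(u)}{w(u)+w(v)}.\]
Note that $\sigma(v,u)+\sigma(u,v)=1$ and $w(v)\sigma(v,u)=w(u)\sigma(u,v)$.

A \emph{$k$-capacity} for $G$ is a function $b$ on $V(G)\times[k]$ whose values all lie in $\{0,2\}$ (\emph{type} $1$) or all lie in $\{0,\frac12,\frac32\}$ (\emph{type} $2$). A set $S\subseteq V(G)$ is \emph{admissible} for a colour $\alpha\in[k]$ if:
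\begin{itemize}
\item $b(v,\alpha)>0$ for each $v\in S$,
\item each $v\in S$ with $b(v,\alpha)=\frac12$ is isolated in $G[S]$, and
\item each component of $G[S]$ lies in the closed neighbourhood of a vertex of $G$.
\end{itemize}
Subsets of admissible sets are admissible. A (partial) \emph{$b$-colouring} is a (partial) colouring in which each colour class is admissible. It has clustering $\Delta(G)+1$. Type $2$ is needed only for Theorem~\ref{Third}.

Given a weighted graph and a $k$-capacity $b$, a \emph{$(C,\delta)$-plan} is a function $p:V(G)\times[k]\to[0,C/k]$ such that
\[\sum_{u\in N(v)}\sigma(v,u)\,p(u,\alpha)\leq b(v,\alpha)-\delta\qquad\text{whenever }p(v,\alpha)>0.\]

If elements $x$ have \emph{masses} $p(x)$, then the mass of a tuple is the product of the masses of its entries. The mass $p(X)$ of a set $X$ of elements or tuples is the sum of their masses.

%%%%%%%%%%%%%%%%%%%%%%
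\section{Partitions and Levels}

This section proves three short lemmas. The first distributes shares evenly among the parts of a partition.

\begin{lem}
\label{Split}
Let $G$ be a weighted graph with edge costs $\xi(e)\geq0$. For each vertex $v$, let $I(v)\subseteq[n]$ be non-empty and let $a_1(v),\dots,a_n(v)\in\RR$. Then $V(G)$ has a partition $V_1,\dots,V_n$ such that each $v\in V_i$ satisfies $i\in I(v)$ and
\[\sum_{u\in N(v)\cap V_i}\xi(vu)\sigma(v,u)-a_i(v)\leq\frac1{|I(v)|}\Big(\sum_{u\in N(v)}\xi(vu)\sigma(v,u)-\sum_{j\in I(v)}a_j(v)\Big).\]
\end{lem}

\begin{proof}
Choose $i(v)\in I(v)$ for each $v$ to minimise
\[\sum_{uv\in E(G):\,i(u)=i(v)}\xi(uv)\frac{w(u)w(v)}{w(u)+w(v)}-\sum_vw(v)a_{i(v)}(v).\]
The terms involving $v$ sum to $w(v)$ times the left side of the desired inequality. So $i(v)$ minimises that left side over $I(v)$, and the minimum is at most the average.
\end{proof}

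The next lemma turns an inequality that holds on average into one that holds everywhere. We call $s(x)$ the \emph{level} of $x$.

\begin{lem}
\label{Levels}
Let $X$ be a finite set with positive masses $p$, let $Z$ be a product of compact intervals, and let $\lambda,\eta>0$. Let $F:\RR^X\times Z\to Z$ be continuous. For $x\in X$, let $f_x:\RR^X\times Z\to\RR$ be continuous and bounded below. Suppose that for all $(s,z)$,
\[\sum_xp(x)e^{\lambda s(x)}f_x(s,z)\leq-\eta\sum_xp(x)e^{\lambda s(x)}.\]
Then there exists $(s,z)$ with $F(s,z)=z$ and $f_x(s,z)\leq0$ for every $x\in X$.
\end{lem}

\begin{proof}
Let $M$ be large. Map $[0,M]^X\times Z$ to itself by replacing $z$ with $F(s,z)$, and $s(x)$ with the point of $[0,M]$ nearest to $s(x)+f_x(s,z)$. By the Schauder--Tychonoff theorem, this map has a fixed point. There, $f_x\geq0$ if $s(x)>0$, and $f_x\leq0$ if $s(x)<M$. By the first fact, the left side of the hypothesis is bounded below independently of $M$. If some $s(x)=M$, then the right side is at most $-\eta e^{\lambda M}\min p$, which is impossible for large $M$. So $s(x)<M$ for every $x$.
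\end{proof}

Finally, an almost transitive relation is close to an equivalence relation.

\begin{lem}
\label{Pivot}
Let $\sim$ be a reflexive symmetric relation on a finite set $X$ of mass at most $D$. Suppose that the triples $(u,z,u')$ with $u\sim z\sim u'$ and $u\not\sim u'$ have mass at most $\eta^4$, where $0<\eta\leq1$. Then $X$ has a partition such that the pairs on which $\sim$ disagrees with the relation `in the same part' have mass at most $5D\eta$.
\end{lem}

\begin{proof}
Call $z$ \emph{good} if the pairs that complete $z$ to such a triple, summed over the three positions of $z$, have mass at most $\eta^2$. The other elements have mass at most $3\eta^2$. While some unassigned good $z$ is related to a set of unassigned elements of mass at least $\eta$, make all unassigned elements related to $z$ a new part. Each disagreeing pair created in this step completes $z$ to a triple. There are at most $D/\eta$ steps, so they create mass at most $D\eta$. Make the remaining elements singletons. This creates mass at most $D\eta+3D\eta^2$.
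\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Random Colour Classes}

This section proves the central lemma, which realises a plan by random admissible sets. A random subset of $V(G)$ is \emph{$B$-local} if it is a function of independent random variables attached to the vertices, and the membership of each vertex $v$ depends only on the variables within distance $B$ of $v$.

\begin{lem}
\label{Core}
For all $C\geq1$ and $\delta>0$ there exists $B$ such that the following holds for all sufficiently large $k$. Let $G$ be a weighted graph with $\Delta(G)\leq Ck$, let $b$ be a $k$-capacity, and let $p$ be a $(C,\delta)$-plan. Then there are independent $B$-local random sets $S_1,\dots,S_k$ such that:
\begin{enumerate}[\rm(a)]
\item $S_\alpha$ is admissible for $\alpha$, and $p(v,\alpha)>0$ for each $v\in S_\alpha$;
\item $\sum_\alpha\PP(v\in S_\alpha)\geq\sum_\alpha p(v,\alpha)-\delta$ for each vertex $v$;
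\item $\PP(u,v\in S_\alpha)\leq B/k^2$ for each $\alpha$ and all distinct vertices $u,v$.
\end{enumerate}
\end{lem}

The proof occupies the rest of the section. Let $\gamma\in\{1,2\}$ be the type of $b$. Let $H$ be the graph whose vertices are the pairs $x=(v,\alpha)$ with $p(x)>0$, where $(v,\alpha)$ and $(u,\alpha)$ are adjacent if $vu\in E(G)$. Pairs with the same first coordinate are \emph{siblings}. In this section, $N(x)$ is the neighbourhood in $H$. Every neighbourhood and every set of siblings has mass at most $D:=C^2$.

Choose reals $\epsilon,\beta$ and integers $n,R,P,J$ so that each term of
\[\epsilon,\quad 1/n,\quad 1/R,\quad 1/P,\quad \beta,\quad 1/J,\quad 1/k\]
is positive and sufficiently small in terms of $C$, $\delta$ and the earlier terms. Put
\[K:=2\epsilon^{-4D},\qquad\lambda:=\frac{\epsilon}{n+1},\qquad r:=PR+n+2.\]
Constants implicit in $O(\cdot)$ may depend on $C,\delta,\epsilon,n,R,P$, but not on $\beta,J,k$.

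\subsection{Ports}

For $u,u'\in V(H)$, let $\kappa(u,u')$ be the sum, over all walks from $u$ to $u'$ of length between $1$ and $2r+1$, of the product of the masses of the internal vertices. Both $\kappa(u,u')$ and $\sum_{u'}p(u')\kappa(u,u')$ are at most $\Lambda:=(2r+1)D^{2r+1}$.

Let $\theta_1:=\beta$ and $D_1:=1+\Lambda/\theta_1$. For $j\in[J]$, let
\[a_j:=\frac{\beta}{JD_j},\qquad\theta_{j+1}:=\beta a_j,\qquad D_{j+1}:=D_j+\frac{\Lambda}{\theta_{j+1}}+JD_j^2.\]
Write $u\sim_1u'$ if $u=u'$ or $\kappa(u,u')\geq\theta_1$. Write $u\sim_{j+1}u'$ if $u\sim_ju'$, or $\kappa(u,u')\geq\theta_{j+1}$, or $\{z:u\sim_jz\sim_ju'\}$ has mass at least $1/J$. By induction, $\{u':u\sim_ju'\}$ has mass at most $D_j$ and lies within distance $2^j(2r+1)$ of $u$.

Fix $x\in V(H)$. The relations are nested, so there exists $j=j(x)\in[J]$ such that the pairs in $N(x)$ related by $\sim_{j+1}$ but not by $\sim_j$ have mass at most $D^2/J$. Hence the triples in $N(x)$ that violate transitivity of $\sim_j$ have mass at most $D^3/J+D^2/J$. Partition $N(x)$ by applying Lemma~\ref{Pivot} to $\sim_j$, and call the parts the \emph{ports} of $x$.

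A pair $u,u'\in N(x)$ is \emph{regular at $x$} if $u,u'$ are in the same port and $u\sim_ju'$, or they are in different ports and $u\not\sim_{j+1}u'$. Since $J$ is large, the irregular pairs have mass at most $\beta^2$. Call $u\in N(x)$ \emph{typical for $x$} if the vertices that form an irregular pair with $u$ have mass at most $\beta$. The atypical neighbours of $x$ have mass at most $\beta$. If $u$ is typical for $x$ and lies in the port $T$, then
\begin{equation}
\label{FewWalks}
\sum_{u'\in N(x)\setminus T}p(u')\kappa(u,u')\leq\beta\Lambda+D\theta_{j+1}=O(\beta).
\end{equation}

\subsection{The Schedule}

The greedy process runs in rounds indexed by integers $\tau$. We now decide in which rounds each vertex of $H$ takes part. Suppose we are given levels $s(x)\in\RR$, and numbers $Y_{x,T}(\tau)\in[\epsilon,1]$ for each $x$, each port $T$ of $x$, and each $\tau\in\mathbb Z$. Let $g_x(\tau)$ be $1/n$ times the length of $[\tau,\tau+1]\cap[-s(x),n-s(x)]$. So $g_x$ is a probability distribution on $\mathbb Z$. Define
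\[\pi_{x,T}:=\Big(\sum_\tau\frac{g_x(\tau)}{Y_{x,T}(\tau)}\Big)^{-1}\qquad\text{and}\qquad\mu_{x,T}(\tau):=\frac{\pi_{x,T}\,g_x(\tau)}{Y_{x,T}(\tau)}.\]
Then $\mu_{x,T}$ is a probability distribution with values at most $1/(\epsilon n)$. For $u\in T$ we write $\mu_{x,u}$ for $\mu_{x,T}$, and likewise for other objects indexed by ports. Define
\[y_{x,T}(\tau):=1-\frac\gamma2\sum_{u\in T}p(u)\sum_{\tau'<\tau}\mu_{u,x}(\tau')\qquad\text{and}\qquad\rho(x,u):=\sum_{\tau'<\tau}\mu_{u,x}(\tau')\mu_{x,u}(\tau).\]

\begin{claim}
\label{Schedule}
We can choose $s$ and $Y$ so that $Y_{x,T}(\tau)=\max\{\epsilon,y_{x,T}(\tau)\}$ always holds, and for each $x$:
\begin{enumerate}[\rm(i)]
\item $\sum_{u\in N(x)}p(u)\rho(x,u)\leq b(x)$;
\item the neighbours and siblings $u$ of $x$ with $s(u)>s(x)+R$ have mass at most $1/n$.
\end{enumerate}
\end{claim}

\begin{proof}
Apply Lemma~\ref{Levels} with $z=Y$, with $F=\max\{\epsilon,y\}$, and with
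\[f_x:=\sum_{u\in N(x)}p(u)\rho(x,u)+\epsilon\sum_up(u)e^{\lambda(s(u)-s(x))}-b(x),\]
where the second sum is over the neighbours and siblings of $x$. To check the hypothesis, consider an edge $xu$ with $s(u)\geq s(x)$. We have $\rho(x,u)+\rho(u,x)\leq1$, and $\rho(u,x)=0$ unless $s(u)<s(x)+n+1$. Hence, with shares inherited from $G$,
\[e^{\lambda s(x)}\rho(x,u)+e^{\lambda s(u)}\rho(u,x)\leq e^{\epsilon}e^{\lambda s(x)}\leq e^\epsilon\big(e^{\lambda s(x)}\sigma(x,u)+e^{\lambda s(u)}\sigma(u,x)\big).\]
Multiply by $p(x)p(u)$ and sum over the edges. Since $p$ is a plan,
\[\sum_xp(x)e^{\lambda s(x)}f_x\leq\sum_xp(x)e^{\lambda s(x)}\big(e^\epsilon(b(x)-\delta)+2D\epsilon-b(x)\big)\leq-\frac\delta2\sum_xp(x)e^{\lambda s(x)}.\]
So we obtain $f_x\leq0$ for all $x$. This gives (i), and bounds the mass in (ii) by $2e^{-\lambda R}/\epsilon\leq1/n$.
\end{proof}

Fix this choice, and let $h_{x,T}:=\max\{0,1-\gamma\pi_{x,T}\}$.

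\begin{claim}
\label{Homes}
For each $x$ we have $\sum_Th_{x,T}\leq1$, and this sum is $0$ if $b(x)=\frac12$. If $p(T)\leq\epsilon$, then $h_{x,T}\leq\epsilon/2$.
\end{claim}

\begin{proof}
Let $L_T:=\sum_{u\in T}p(u)\rho(x,u)$. Then $L_T\leq p(T)$ and $\sum_TL_T\leq b(x)$. Also
\[\pi_{x,T}=\sum_\tau\mu_{x,T}(\tau)Y_{x,T}(\tau)\geq\sum_\tau\mu_{x,T}(\tau)y_{x,T}(\tau)=1-\tfrac\gamma2L_T.\]
If $\gamma=1$, then $h_{x,T}\leq L_T/2$, and the claim follows. If $\gamma=2$, then $h_{x,T}\leq\max\{0,2L_T-1\}$, which vanishes when $L_T\leq\frac12$. Since $b(x)\leq\frac32$, at most two ports have $h_{x,T}>0$. A single port contributes at most $1$, and two contribute at most $2\cdot\frac32-2=1$ in total.
\end{proof}

Say $x$ \emph{discards} a neighbour $u$ if $u$ is atypical for $x$ or $s(u)>s(x)+R$. Each $x$ discards mass at most $\beta+1/n$. Obtain $H'$ from $H$ by deleting each edge in which one end discards the other, and each vertex $x=(v,\alpha)$ with $\floor{s(x)/R}\equiv\alpha\pmod P$.

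For $v\in V(G)$, apply Claim~\ref{Schedule}(ii) to the pair $(v,\alpha)$ of least level. Apart from mass $1/n$, its siblings take only two values of $\floor{s/R}$. Therefore
\begin{equation}
\label{Gap}
\sum_{\alpha:\,(v,\alpha)\in V(H')}p(v,\alpha)\geq\sum_\alpha p(v,\alpha)-\frac1n-\frac{4C}P.
\end{equation}
The levels of adjacent vertices in $H'$ differ by at most $R$, so the levels in a component of $H'$ differ by less than $PR$. Thus the distributions $g_x$ in one component are supported on at most $r$ rounds in total.

\subsection{The Independent Process}

Let $x\in V(H')$. For each port $T$ of $x$ with $p(T)>\epsilon$, let $T^\circ$ be its set of typical vertices, so $p(T^\circ)\geq\epsilon/2$. For $z\in T^\circ$, let
\[\omega(x,z):=h_{x,T}\,\frac{p(z)}{p(T^\circ)}\leq\frac{2p(z)}{\epsilon}.\]
Let $\omega(x,*):=1-\sum_z\omega(x,z)$, which is non-negative by Claim~\ref{Homes}. The \emph{home} of $(x,z)$ is the port containing $z$, and $(x,*)$ has no home. By Claim~\ref{Homes}, for every port $T$ of $x$,
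\begin{equation}
\label{Participate}
\sum_{z:\,T\text{ is not the home of }(x,z)}(1-\epsilon)\,\omega(x,z)\leq(1-\tfrac\epsilon2)(1-h_{x,T})\leq(1-\tfrac\epsilon2)\,\gamma\,\pi_{x,T}.
\end{equation}
Here and below, $z=*$ is allowed. An \emph{option} at $x$ in round $\tau$ is a triple $o=(x,\tau,z)$ such that
\[\nu(o):=(1-\epsilon)\,p(x)\,g_x(\tau)\,\omega(x,z)>0,\]
and $y_{x,T}(\tau)\geq\epsilon$ for every port $T$ of $x$ other than the home.

The last condition costs little. A port $T$ can violate it only if $p(T)\geq\frac12$, and at most $2D$ ports are this large. In each round where $T$ violates it, $\pi_{x,T}g_x(\tau)=\epsilon\mu_{x,T}(\tau)$. So by \eqref{Participate}, the triples excluded by $T$ have total $\nu$-value at most $2\epsilon p(x)$. Thus
\begin{equation}
\label{Total}
\sum_{o\text{ at }x}\nu(o)\geq(1-5D\epsilon)\,p(x).
\end{equation}

An option $o$ at $x$ and an option $o'$ at $u$ \emph{conflict} if $xu\in E(H')$, the vertex $u$ is not in the home of $o$, and $x$ is not in the home of $o'$.

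The \emph{independent process} considers the rounds in increasing order. Each option $o$ independently becomes a \emph{candidate} with some probability $q(o)$. Let $A(o)$ be the event that no option conflicting with $o$ was accepted in an earlier round. A candidate $o$ is \emph{accepted} if $A(o)$ holds. Round by round, we set
\[q(o):=\nu(o)/\PP(A(o)),\]
so that $o$ is accepted with probability exactly $\nu(o)$. Claim~\ref{Root} shows that this is well defined.

Let $E_{x,T}(\tau)$ be the event that, before round $\tau$, no option was accepted at a vertex of $T\cap N_{H'}(x)$, except for options whose home contains $x$. For $o=(x,\tau,z)$, the event $A(o)$ is the intersection of the events $E_{x,T}(\tau)$ over all ports $T$ other than the home.

\begin{claim}
\label{Independent}
Suppose that $q(o)\leq K\nu(o)$ for all options before round $\tau$, and write $E_{x,T}$ for $E_{x,T}(\tau)$.
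\begin{enumerate}[\rm(i)]
\item For every set $\mathcal T$ of ports of $x$, we have $\PP(\bigcap_{T\in\mathcal T}E_{x,T})=\prod_{T\in\mathcal T}\PP(E_{x,T})+O(\beta)$.
\item Let $xu\in E(H')$. Let $Q$ be an intersection of events $E_{u,T}$ with $x\notin T$, and let $Q'$ be $E_{u,x}$ or $E_{u,x}\cap E_{x,u}$. Then $\PP(Q\cap Q')=\PP(Q)\PP(Q')+O(\beta)$.
\end{enumerate}
\end{claim}

\begin{proof}
The \emph{state} of a vertex is its set of candidates before round $\tau$. The states are independent, and $u$ is \emph{occupied} (has a non-empty state) with probability at most $Kp(u)$. To \emph{explore} from a set $X$, reveal the states in $X$, and then $r$ times reveal the states of all $H'$-neighbours of the occupied vertices revealed so far. Each component uses at most $r$ rounds, so exploring from $T\cap N_{H'}(x)$ determines $E_{x,T}$.

Consider sets $X_1,X_2,\dots$, and explore from each $X_i$ in its own independent copy of the states. Form a combined copy by giving each vertex the first state revealed for it, and a fresh state if none was revealed. The combined copy has the correct distribution. It yields the same explorations unless some vertex is revealed in two copies and is occupied in one of them. In that case there is a walk of length at most $2r$ from some $X_i$ to another set $X_{i'}$, consisting of a path occupied in copy $i$ followed by a (possibly empty) path occupied in copy $i'$. This has probability at most $(2r+1)K^{2r+1}W$, where $W$ is the total mass of walks of length $0,\dots,2r$ between different sets. So events determined by these explorations are mutually independent up to an additive error $O(W)$.

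For (i), use the sets $T\cap N_{H'}(x)$. Then $W=O(\beta)$ by \eqref{FewWalks}. For (ii), let $T'$ be the port of $u$ containing $x$. Use $X_1:=N_{H'}(u)\setminus T'$ and $X_2:=(T'\cap N_{H'}(u))\cup N_{H'}(x)$. The walks from $T'\cap N_{H'}(u)$ to $X_1$ have mass $O(\beta)$ as before. Prepending $x$ shows that the walks from $N_{H'}(x)$ to $X_1$ have mass at most $\sum_{u'\in X_1}p(u')\kappa(x,u')$. This is $O(\beta)$ by \eqref{FewWalks}, since $x$ is typical for $u$.
\end{proof}

We now prove the key estimate.

\begin{claim}
\label{Root}
For every round $\tau$:
\begin{enumerate}[\rm(i)]
\item $\sqrt{\PP(E_{x,T}(\tau))}\geq y_{x,T}(\tau)$ whenever $y_{x,T}(\tau)\geq\epsilon$;
\item $\PP(A(o))\geq1/K$, and hence $q(o)\leq K\nu(o)<1$, for each option $o$ in round $\tau$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\tau$. Both statements are trivial before the first round containing an option. Assume (i) for $\tau$, and (ii) for all earlier rounds.

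Let $o$ be an option at $x$ in round $\tau$. Each port $T$ other than its home satisfies $y_{x,T}(\tau)\geq\max\{\epsilon,1-p(T)\}\geq\epsilon^{2p(T)}$. By Claim~\ref{Independent}(i), $\PP(A(o))\geq\epsilon^{4D}-O(\beta)\geq1/K$. This proves (ii).

Now suppose that $y_{x,T}(\tau+1)\geq\epsilon$. Write $E:=E_{x,T}(\tau)$ and $\phi:=\sqrt{\PP(E)}$. Since $y_{x,T}$ is non-increasing, $\phi\geq y_{x,T}(\tau)\geq\epsilon$. Let $\mathcal O$ be the set of options in round $\tau$ at vertices of $T\cap N_{H'}(x)$ whose home does not contain $x$. Consider $o\in\mathcal O$ at $u$, and put $E':=E_{u,x}(\tau)$. Then $A(o)=E'\cap Q$, with $Q$ as in Claim~\ref{Independent}(ii). That claim and $\PP(A(o))\geq1/K$ give
\[\PP(E\mid A(o))\leq\PP(E\mid E')+O(\beta).\]
Since $o$ is an option, $Y_{u,x}(\tau)=y_{u,x}(\tau)\leq\sqrt{\PP(E')}$. Therefore
\[\PP(E\mid E')\leq\min\Big\{1,\frac{\PP(E)}{\PP(E')}\Big\}\leq\sqrt{\frac{\PP(E)}{\PP(E')}}\leq\frac{\phi}{Y_{u,x}(\tau)}.\]
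The right side is at least $\epsilon$, so $\PP(E\mid A(o))\leq(1+\frac\epsilon4)\phi/Y_{u,x}(\tau)$. By \eqref{Participate}, the options of $\mathcal O$ at $u$ have total $\nu$-value at most
\[(1-\tfrac\epsilon2)\,\gamma\,p(u)\,\pi_{u,x}\,g_u(\tau)=(1-\tfrac\epsilon2)\,\gamma\,p(u)\,\mu_{u,x}(\tau)\,Y_{u,x}(\tau).\]
Let $d:=\gamma\sum_{u\in T}p(u)\mu_{u,x}(\tau)=2\big(y_{x,T}(\tau)-y_{x,T}(\tau+1)\big)$. Candidates in round $\tau$ are independent of the past, so
\[\PP(E)-\PP(E_{x,T}(\tau+1))\leq\sum_{o\in\mathcal O}q(o)\,\PP(E\cap A(o))=\sum_{o\in\mathcal O}\nu(o)\,\PP(E\mid A(o))\leq(1-\tfrac\epsilon4)\,\phi d.\]
Finally, $d\leq2D/(\epsilon n)\leq\epsilon\phi$. Hence
\[\PP(E_{x,T}(\tau+1))\geq\phi^2-\phi d+\tfrac14d^2=(\phi-\tfrac d2)^2\geq y_{x,T}(\tau+1)^2.\qedhere\]
\end{proof}

\subsection{The Correlated Process}

The independent process ignores edges that lead into a home. We control these edges by making the options with the same third coordinate appear together, but rarely.

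The \emph{centre} of an option $(x,\tau,z)$ with $z\neq*$ is the pair $(z,j(x))$. Each pair $(z,j)\in V(H)\times[J]$ is independently \emph{active} with probability $a_jp(z)$. Each option with $z=*$ has a private centre, which is always active. In the \emph{correlated process}, an option whose centre is inactive is not a candidate. If its centre is active, an event of probability $a$ say, then it independently becomes a candidate with probability $q(o)/a$. This is at most $1$ since $k$ is large. So $o$ is still a candidate with probability $q(o)$, and different centres behave independently.

A conflict between $(x,\tau,z)$ and $(u,\tau',z')$ is \emph{dropped} if the pair $z,u$ is irregular at $x$, or the pair $z',x$ is irregular at $u$. Pairs involving $*$ are never irregular. The correlated process accepts candidates by the same rule as before, but ignores dropped conflicts.

\begin{claim}
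\label{Compare}
The correlated process accepts each option $o$ with probability at least $(1-\epsilon)\nu(o)$.
\end{claim}

\begin{proof}
We begin with two estimates for a fixed option $o'=(u,\tau',z')$. First, the options in dropped conflict with $o'$ have total $q$-value at most $K\beta+2KD\beta/\epsilon=O(\beta)$. This is because $z'$ (unless it is $*$) is typical for $u$, and $u$ is typical for each of its neighbours in $H'$.

Second, suppose that an option at $x$ with centre $(z,j)$ is in undropped conflict with $o'$. Then $z$ and $u$ form a regular pair in different ports of $x$, so $p(N(z)\cap N(u))\leq\kappa(z,u)<\theta_{j+1}$. Hence, summing over all options $o''$ with centre $(z,j)$ in undropped conflict with $o'$,
\begin{equation}
\label{Boost}
\sum_{o''}\frac{q(o'')}{a_jp(z)}\leq\frac{2K\theta_{j+1}}{\epsilon a_j}=O(\beta).
\end{equation}

If $o$ is a candidate, then its \emph{view} is the set of candidates joined to $o$ by a path of at most $r$ conflicts between candidates. The view determines whether $o$ is accepted. Call a view \emph{good} if it has at most $\beta^{-1/4}$ members, no two of which are in dropped conflict or have the same centre.

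In the independent process, given that $o$ is a candidate, the view has expected size $O(1)$. By the first estimate, it contains a dropped conflict with probability $O(\beta)$. It contains two options with the same centre with probability $O(1/k)$. Indeed, two such options lie in a tree of at most $2r+1$ candidates rooted at $o$, with one of them as a leaf, and prescribing the centre of that leaf costs a factor $O(p(z))=O(1/k)$. So the view is good with conditional probability $1-O(\beta^{1/4})$.

Fix a good view $U$. Let $\Omega$ be the set of options outside $U$ that conflict with a member of $U$ at distance less than $r$ from $o$. In the independent process, $U$ is the view with probability
\begin{equation}
\label{View}
\prod_{o'\in U}q(o')\prod_{o'\in\Omega}(1-q(o')).
\end{equation}
Define $\Omega'\subseteq\Omega$ in the same way using undropped conflicts. In the correlated process, suppose that all members of $U$ and no members of $\Omega'$ are candidates. Then the view is $U$, and $o$ is accepted or rejected as in the independent process.

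The probability of this event is a product over centres. Consider a centre that is active with probability $a$, and let $q_1,q_2,\dots$ be the $q$-values of its options in $\Omega'$. If it has no option in $U$, then its factor is
\[1-a+a\prod_i(1-q_i/a)\geq\prod_i(1-q_i),\]
since $\prod_i(1-\zeta q_i)$ is convex for $\zeta\in[0,1/a]$. If it has an option $o'\in U$, then by \eqref{Boost} its factor is $q(o')\prod_i(1-q_i/a)\geq q(o')(1-O(|U|\beta))$. So the product is at least $1-O(\beta^{1/2})$ times \eqref{View}.

Sum over the good views in which $o$ is accepted. The correlated process accepts $o$ with probability at least $\nu(o)-O(\beta^{1/4})q(o)\geq(1-\epsilon)\nu(o)$.
\end{proof}

A candidate $o=(x,\tau,z)$ of the correlated process is \emph{spoiled} if:
\begin{enumerate}[\rm(S1)]
\item there is another candidate at $x$; or
\item some $u\in N(x)$ has a candidate $o'$ whose centre differs from that of $o$, where $x$ discards $u$, or the pair $z,u$ is irregular at $x$, or $o'$ is in round $\tau$; or
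\item some active pair $(z',j)$, other than the centre of $o$, satisfies $z'\sim_jx$.
\end{enumerate}
Condition on $o$ being a candidate. Then (S1) has probability at most $Kp(x)+2Kp(x)/(\epsilon a_J)$, (S2) has probability at most $K(2\beta+1/n+D/n)$, and (S3) has probability at most $\sum_ja_jD_j=\beta$. The sum is at most $\epsilon/K$.

Say $o$ \emph{survives} if it is accepted and not spoiled. By Claim~\ref{Compare}, this has probability at least $(1-2\epsilon)\nu(o)$. Let $S_\alpha$ be the set of vertices $v$ of $G$ such that an option at $(v,\alpha)$ survives. These sets are independent, and they are $B$-local for large $B$. Property (b) follows from (S1), \eqref{Gap} and \eqref{Total}. Property (c) holds since two given vertices $x,u$ of $H'$ both have candidates with probability at most
\[K^2p(x)p(u)+\sum_{z\in N(x)}\frac{(2Kp(z)/\epsilon)^2\,p(x)p(u)}{a_Jp(z)}\leq\frac B{k^2}.\]

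For (a), suppose that $o=(x,\tau,z)$ and $o'=(u,\tau',z')$ both survive, where $xu\in E(H)$ and their centres differ. By (S2), $xu\in E(H')$ and $\tau\neq\tau'$, and neither $z,u$ nor $z',x$ is irregular. If $u$ were in the home of $o$, then $z\sim_{j(x)}u$, and $o'$ would be spoiled by (S3). Similarly, $x$ is not in the home of $o'$. So $o$ and $o'$ are in undropped conflict, and the later one was not accepted, which is a contradiction.

Hence all vertices in a component of $G[S_\alpha]$ use the same centre. If this centre is private, then the component is a single vertex. Otherwise it lies in the neighbourhood of one vertex. By Claim~\ref{Homes}, if $b(x)=\frac12$, then every option at $x$ has a private centre. So $S_\alpha$ is admissible. This completes the proof of Lemma~\ref{Core}.\qed

%%%%%%%%%%%%%%%%%%%%%%
\section{Colouring with Capacities}

This section turns the random sets of Lemma~\ref{Core} into a colouring. We use two standard tools; see \cite{MR}. McDiarmid's inequality says that if a function of $k$ independent variables changes by at most $L$ when one variable changes, then it exceeds its mean by $a$ with probability at most $\exp(-2a^2/(kL^2))$. The Local Lemma says that events of probability at most $q$, each independent of the family of all but $d$ of the others, can be avoided simultaneously if $eq(d+1)\leq1$.

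\begin{lem}
\label{Almost}
For all $C\geq1$ and $\epsilon\in(0,1)$, the following holds for all sufficiently large $k$. Let $G$ be a weighted graph with $\Delta(G)\leq Ck$, let $b$ be a $k$-capacity, and let $U\subseteq V(G)$. Let $p$ be a $(C,\epsilon)$-plan with $\sum_\alpha p(v,\alpha)=1$ for each $v\in U$. Then there is a partial $b$-colouring of $U$ such that every vertex of $G$ has at most $\epsilon k$ uncoloured neighbours in $U$.
\end{lem}

\begin{proof}
Here constants in $O(\cdot)$ depend only on $C$ and $\epsilon$. Let $n$ be large in terms of $C$ and $\epsilon$. Split $[k]$ into blocks $A_1,\dots,A_n$ of size at most $2k/n$. Let $\epsilon_0:=\epsilon/(C+1)$, and for $u\in U$ and $i\in[n+1]$ let
\[r_i(u):=\epsilon_0+\sum_{\alpha\in A_i\cup\dots\cup A_n}p(u,\alpha).\]
The \emph{tests} at a vertex $v$ are the following $k+1$ functions $\psi:N(v)\to[0,1]$: the constant $1$, and $u\mapsto\frac kC\sigma(v,u)p(u,\alpha)$ for each $\alpha\in[k]$.

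In step $i$ we use the colours in $A_i$. Let $U_i$ be the uncoloured part of $U$ before step $i$. We maintain that for each test $\psi$ at each vertex $v$,
\begin{equation}
\label{Invariant}
\sum_{u\in N(v)\cap U_i}\frac{\psi(u)}{r_i(u)}\leq\sum_{u\in N(v)}\psi(u)+(i-1)\cdot O\Big(\frac k{n^2}\Big).
\end{equation}
This holds for $i=1$. For $i=n+1$ and $\psi=1$, it gives $|N(v)\cap U_{n+1}|\leq\epsilon_0(C+1)k=\epsilon k$, as required.

Assume \eqref{Invariant} for some $i\leq n$. Let $p'(u,\alpha):=p(u,\alpha)/r_i(u)$ for $u\in U_i$ and $\alpha\in A_i$, and let $p'$ be zero elsewhere. By \eqref{Invariant}, $p'$ is a $(C/\epsilon_0,n^{-2})$-plan. Take the sets $S_\alpha$ given by Lemma~\ref{Core}, and give each vertex $u\in\bigcup S_\alpha$ one colour $\alpha$ with $u\in S_\alpha$. For $u\in U_i$, let $d_u:=\sum_\alpha p'(u,\alpha)=O(1/n)$. Then $r_{i+1}(u)=(1-d_u)r_i(u)$, and $u$ stays uncoloured with probability at most $\exp(-d_u+n^{-2})\leq1-d_u+O(n^{-2})$. So in expectation, the left side of \eqref{Invariant} increases by at most $O(k/n^2)$.

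To prove concentration, fix a test at $v$. Compute the new left side as if $S_\alpha$ were empty whenever $|S_\alpha\cap N(v)|>k^{1/4}$. This does not decrease its value. By Lemma~\ref{Core}(c), the expected number of pairs in $S_\alpha\cap N(v)$ is bounded independently of $k$, so the change adds $o(k)$ to the mean. The modified sum is a function of $k$ independent sets, each of which affects it by at most $k^{1/4}/\epsilon_0$. By McDiarmid's inequality, it exceeds its mean by $k^{4/5}$ with probability at most $\exp(-2\epsilon_0^2k^{1/10})$. By locality, each such event is independent of all but polynomially many (in $k$) of the others. The Local Lemma gives an outcome satisfying \eqref{Invariant} for $i+1$.
\end{proof}

The next theorem is the only result from the last two sections that is used later.

\begin{thm}
\label{Capacity}
For all $C\geq1$ and $\epsilon\in(0,1)$, the following holds for all sufficiently large $k$. Let $G$ be a weighted graph with $\Delta(G)\leq Ck$, and let $b$ be a $k$-capacity such that for each vertex $v$,
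\[\sum_{u\in N(v)}\sigma(v,u)\leq\sum_{\alpha\in[k]}b(v,\alpha)-\epsilon k.\]
Then $G$ has a $b$-colouring.
\end{thm}

\begin{proof}
Let $n:=\ceil{16/\epsilon}$ and $\eta:=\epsilon/(16n)$. Split $[k]$ into blocks $A_1,\dots,A_n$ of size at most $2k/n$, and let $b_i(v):=\sum_{\alpha\in A_i}b(v,\alpha)\leq\epsilon k/4$. The \emph{reserve} of $v$ is the last block with $b_i(v)\geq4\eta k$. It exists, and it contains at least $2\eta k$ colours of positive capacity at $v$.

Let $a_i(v):=b_i(v)$ if $A_i$ precedes the reserve of $v$, and $a_i(v):=0$ otherwise. Then $\sum_ia_i(v)\geq\sum_ib_i(v)-\epsilon k/2$. By Lemma~\ref{Split}, there is a partition $V_1,\dots,V_n$ such that for each $v\in V_i$,
\[\sum_{u\in N(v)\cap V_i}\sigma(v,u)\leq a_i(v)-8\eta k.\]
In particular, the reserve of $v$ comes after $A_i$.

We use the blocks in order. Step $i$ colours most of $V_i$, so that each vertex of $G$ has at most $\eta k/n$ neighbours among the \emph{leftover} vertices of $V_i$. Thus each vertex has at most $\eta k$ leftover neighbours in total.

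Step $i$ begins with the leftover vertices whose reserve is $A_i$. Colour them greedily and properly, using colours in $A_i$ of positive capacity. For $v\in V_i$, let $L(v)$ be the set of colours in $A_i$ that have positive capacity at $v$ and appear on no neighbour of $v$. Then
\begin{equation}
\label{Slack}
\sum_{u\in N(v)\cap V_i}\sigma(v,u)\leq\sum_{\alpha\in L(v)}b(v,\alpha)-6\eta k.
\end{equation}
For each $v\in V_i$, choose a probability distribution $p(v,\cdot)$ on $L(v)$ with values at most $1/(\eta k)$. This is possible since $|L(v)|\geq3\eta k$. Let $p$ be zero outside $V_i$. Among all choices, minimise
\[\sum_\alpha\Big(\sum_{uv\in E(G)}\frac{w(u)w(v)}{w(u)+w(v)}\,p(u,\alpha)p(v,\alpha)-\sum_vw(v)b(v,\alpha)p(v,\alpha)\Big).\]
Fix $v\in V_i$, and let $e_\alpha:=\sum_{u\in N(v)}\sigma(v,u)p(u,\alpha)-b(v,\alpha)$. The objective is an affine function of $p(v,\cdot)$ with coefficients $w(v)e_\alpha$. At most $\eta k$ colours attain the upper bound $1/(\eta k)$. By \eqref{Slack}, the values $e_\alpha$ of the other colours in $L(v)$ sum to at most $-4\eta k$, so one of them is at most $-4\eta$. Mass can be moved to that colour. Hence $e_\alpha\leq-4\eta$ whenever $p(v,\alpha)>0$.

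Thus $p$ is a $(\max\{C,1/\eta\},\eta/n)$-plan. Apply Lemma~\ref{Almost} with $U=V_i$, after setting $b(v,\alpha)$ to zero for $\alpha\notin L(v)$. This completes step $i$. Each leftover vertex is coloured in a later step, and has no neighbour of its own colour. The result is a $b$-colouring.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Clustered Colouring and Maximum Average Degree}
\label{SecMAD}

This section proves Theorem~\ref{Main} and the upper bounds in Theorems~\ref{Quarter} and~\ref{Third}. Throughout, weights are given by levels, via $w(v):=e^{s(v)}$. For every graph $G$, all levels $s$, and all $\lambda\in(0,1)$,
\begin{equation}
\label{Average}
\sum_ve^{\lambda s(v)}\sum_{u\in N(v)}\sigma(v,u)\leq\tfrac12(1+\lambda)\mad(G)\sum_ve^{\lambda s(v)}.
\end{equation}
To see this, consider an edge $vu$ with $\zeta:=w(u)/w(v)\geq1$. It contributes
\[e^{\lambda s(v)}\,\frac{\zeta+\zeta^\lambda}{\zeta+1}\leq(1+\lambda)\min\{e^{\lambda s(u)},e^{\lambda s(v)}\}\]
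to the left side. Now integrate the inequality $|E(G[X_a])|\leq\frac12\mad(G)|X_a|$ over $a>0$, where $X_a:=\{v:e^{\lambda s(v)}>a\}$.

The next lemma cuts a graph into pieces of maximum degree $O(k)$.

\begin{lem}
\label{Bands}
Let $\epsilon\in(0,1)$ and $J:=\ceil{20/\epsilon}$. Let $k$ be sufficiently large, and $k':=\floor{k/J}$. Let $a\in\{\frac32,2\}$, $R\geq\log(8/\epsilon)$ and $R'>0$. Let $G$ have levels $s$ and edge costs $\xi(e)\in\{1,2\}$, with $\sum_{u\in N(v)}\xi(vu)\sigma(v,u)\leq(a-\epsilon)k$ for each $v$. Then $V(G)$ has a partition $V_1,\dots,V_J$, and each $V_j$ has an ordered partition into \emph{bands}, such that:
\begin{enumerate}[\rm(a)]
\item if $u,v\in V_j$ and $u$ is in a higher band than $v$, then $s(u)>s(v)+R$;
\item each band induces a graph with maximum degree at most $2(1+e^{JR})k'$;
\item for $v\in V_j$, if $N^+$ is its set of neighbours in higher bands of $V_j$, and $N^0$ is its set of neighbours in its own band, then
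\[\sum_{u\in N^+}\xi(vu)+\sum_{u\in N^0}\sigma(v,u)\leq(a-\tfrac\epsilon4)k';\]
\item if the levels of adjacent vertices always differ by at most $R'$, then the levels in each component of $G[V_j]$ differ by less than $JR'$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{Split} with all $a_i(v)=0$, where $I(v)$ is the set of $j\in[J]$ that are congruent modulo $J$ to neither $\floor{s(v)/R}$ nor $\floor{s(v)/R'}$. For $v\in V_j$,
\[\sum_{u\in N(v)\cap V_j}\xi(vu)\sigma(v,u)\leq\frac{(a-\epsilon)k}{J-2}\leq(a-\tfrac\epsilon2)k'.\]
The levels in $V_j$ avoid the intervals $[iR,(i+1)R)$ with $i\equiv j\pmod J$. A band consists of the vertices of $V_j$ whose levels lie between two consecutive such intervals. Order the bands by level. This gives (a), and the avoided intervals of length $R'$ give (d). Shares within a band are at least $1/(1+e^{JR})$, which gives (b). For $u\in N^+$ we have $1\leq(1+e^{-R})\sigma(v,u)\leq(1+\frac\epsilon8)\sigma(v,u)$, which gives (c).
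\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $G_1$ and $G_2$ are edge-disjoint and spanning. Give cost $\xi(e):=i$ to each edge $e$ of $G_i$. Let $\lambda:=\epsilon/4$ and $\theta:=\epsilon/(4C)$, and define
\[f_v(s):=\sum_{u\in N(v)}\xi(vu)\sigma(v,u)+\theta\sum_{u\in N_{G_1}(v)}e^{\lambda(s(u)-s(v))}-(2-\epsilon)k.\]
By \eqref{Average} applied to $G_1$ and $G_2$, the average of $f_v$ with weights $e^{\lambda s(v)}$ is at most
\[(1+\lambda)(2-2\epsilon)k+\theta Ck-(2-\epsilon)k\leq-\epsilon k/4.\]
Lemma~\ref{Levels}, with unit masses and $Z$ a single point, gives levels with $f_v\leq0$ for all $v$.

Let $R$ be large in terms of $\epsilon$ and $C$. Each vertex $v$ has at most $2ke^{-\lambda R}/\theta$ neighbours $u$ in $G_1$ with $s(u)>s(v)+R$. Raise to $2$ the cost of every edge whose ends differ in level by more than $R$. This increases $\sum_u\xi(vu)\sigma(v,u)$ by at most $2ke^{-\lambda R}/\theta+Cke^{-R}\leq\epsilon k/2$. So Lemma~\ref{Bands} applies with $a=2$, with $R'=R$, and with $\epsilon/2$ in place of $\epsilon$.

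Give each $V_j$ its own $k'$ colours, and colour its bands from highest to lowest. For $v$ in the current band, let $b(v,\alpha):=0$ if $\alpha$ appears on $N^+$, and $b(v,\alpha):=2$ otherwise. Edges from $v$ to $N^+$ have cost $2$. So by (c),
\[\sum_{u\in N^0}\sigma(v,u)\leq2k'-2|N^+|-\tfrac\epsilon8k'\leq\sum_\alpha b(v,\alpha)-\tfrac\epsilon8k'.\]
By (b) and Theorem~\ref{Capacity}, the band has a $b$-colouring. No monochromatic edge joins two bands. Hence $G$ is $k$-coloured with clustering $2(1+e^{JR})k'+1$.
\end{proof}

Taking $G_2$ to be edgeless gives the upper bound in Theorem~\ref{Quarter}. For Theorem~\ref{Third}, we let a vertex take the colour of one neighbour in a higher band, provided that it has no neighbour of that colour in its own band.

\begin{thm}
\label{ThirdUpper}
For every $\epsilon\in(0,1)$, every sufficiently large $k$ (in terms of $\epsilon$ only), and every $\Delta\geq1$, there exists $c$ such that every graph $G$ with $\mad(G)\leq3(1-\epsilon)k$ and $\Delta(G)\leq\Delta$ is $k$-colourable with clustering $c$.
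\end{thm}

\begin{proof}
Let $\lambda:=\epsilon/4$ and $\theta:=\epsilon k/(4\Delta)$, and define
\[f_v(s):=\sum_{u\in N(v)}\big(\sigma(v,u)+\theta e^{\lambda(s(u)-s(v))}\big)-(\tfrac32-\tfrac\epsilon2)k.\]
By \eqref{Average}, the weighted average of $f_v$ is at most $-3\epsilon k/8$. So Lemma~\ref{Levels} gives levels with $f_v\leq0$ for all $v$. In particular, the levels of adjacent vertices differ by at most $R':=\lambda^{-1}\log(2k/\theta)$. Apply Lemma~\ref{Bands} with unit costs, $a=\frac32$, $R=\log(16/\epsilon)$, and $\epsilon/2$ in place of $\epsilon$.

Again give each $V_j$ its own $k'$ colours, and colour its bands from highest to lowest. Let $b(v,\alpha)$ be $\frac32$, $\frac12$ or $0$ according to whether $\alpha$ appears on no vertex, one vertex, or several vertices of $N^+$. Then $\sum_\alpha b(v,\alpha)\geq\frac32k'-|N^+|$. By (b), (c) and Theorem~\ref{Capacity}, the band has a $b$-colouring. The constant in (b) does not depend on $\Delta$, so neither does the required lower bound on $k$.

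The monochromatic components within a band have $O_\epsilon(k)$ vertices. Contract each of them. A vertex with a monochromatic edge to a higher band has only one such edge, and is a monochromatic component of its band by itself. So each contracted vertex sends at most one monochromatic edge upwards. Each monochromatic component of $G$ therefore becomes a tree directed upwards to a root. By (a) and (d), this tree has height less than $JR'/R$. Its maximum degree is $O_\epsilon(k\Delta)$, so its size is bounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds}
\label{SecLower}

This section completes the proofs of Theorems~\ref{Quarter} and~\ref{Third}. Erd\H{o}s and Sachs \cite{ES} proved that for all $d\geq2$ and $g\geq3$ there is a $d$-regular graph with girth at least $g$. Passing to the bipartite double cover, we may take it to be bipartite. The first lemma slightly refines the line graph construction in \cite{ADOV}. A \emph{linear forest} is a disjoint union of paths.

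\begin{lem}
\label{Line}
For all integers $j,c\geq1$, some union of $2j-1$ linear forests is not $j$-colourable with clustering $c$.
\end{lem}

\begin{proof}
Let $F$ be a $2j$-regular graph with $n$ vertices and girth $g>2j(c+1)$. Its line graph has $jn$ vertices, and is the edge-disjoint union of one copy of $K_{2j}$ for each vertex of $F$. Decompose each copy into $2j-1$ perfect matchings. For each $i$, the $i$-th matchings together form a $2$-factor. Each cycle of this $2$-factor corresponds to a closed trail in $F$, and so has length at least $g$. Delete one vertex from every cycle of every factor. What remains is a union of $2j-1$ linear forests with more than $jn\frac c{c+1}$ vertices.

In a colouring with clustering $c$, each colour class is the edge set of vertex-disjoint trees in $F$, each with at most $c$ edges. So it has size at most $n\frac c{c+1}$, and $j$ colours do not suffice.
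\end{proof}

These graphs have maximum degree at most $4j-2$, which gives the lower bound in Theorem~\ref{Quarter}. The next theorem, together with Theorem~\ref{ThirdUpper}, gives Theorem~\ref{Third}. The point is that $\Delta$ does not depend on $c$.

\begin{thm}
\label{ThirdLower}
For every $k\geq1$ there exists $\Delta$ such that for every $c\geq1$, some graph $G$ with $\mad(G)\leq3k$ and $\Delta(G)\leq\Delta$ is not $k$-colourable with clustering $c$.
\end{thm}

\begin{proof}
Let $d_0\leq\dots\leq d_{k-1}$ be integers specified below. Let $F$ be a $d_{k-1}$-regular bipartite graph with sides $A$ and $B$, and with girth $g>2(k+1)c$. For each $j$, let $F_j$ be a $d_j$-regular spanning subgraph of $F$.

We build $G$ together with sets $W_0(a)\subseteq\dots\subseteq W_k(a)$ for $a\in A$. Start with the edgeless graph on $A$, and let $W_0(a):=\{a\}$. For $j=0,\dots,k-1$, do the following. Consider each set $\{a_0,\dots,a_k\}$ of $k+1$ vertices in $A$ with a common neighbour in $F_j$, and each choice of sets $Q_i\subseteq W_j(a_i)$ of size at most $k$. Add a new clique $v_0,\dots,v_k$, and join each $v_i$ to $Q_i$. Let $W_{j+1}(a)$ consist of $W_j(a)$ and all cliques added in this step for sets containing $a$.

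Each $|W_j(a)|$ is at most a number $M_j$ that depends only on $k,d_0,\dots,d_{j-1}$. So we can choose the degrees in turn with $d_j\geq k2^k(M_j+k)$. Each vertex of $G$ belongs to $W_k(a)$ for at most $k+1$ elements $a$, and $\Delta(G)$ is bounded in terms of $k$. Each new vertex has at most $k$ older neighbours, and $k$ neighbours in its clique. So every vertex set $X$ spans at most $\frac32k|X|$ edges, and $\mad(G)\leq3k$.

Consider a $k$-colouring of $G$. For each $a$, two consecutive sets among $W_0(a),\dots,W_k(a)$ use the same colours. So there are an index $j$, a set $Q$ of colours, and a set $X\subseteq A$ with $|X|\geq|A|/(k2^k)$, such that both $W_j(a)$ and $W_{j+1}(a)$ use exactly the colours in $Q$, for every $a\in X$.

Say distinct $a,a'\in X$ are \emph{linked} if some monochromatic component meets both $W_j(a)$ and $W_j(a')$. Let $b\in B$, and let $a_0,\dots,a_k$ be distinct members of $X_b:=X\cap N_{F_j}(b)$. Let $Q_i\subseteq W_j(a_i)$ consist of one vertex of each colour in $Q$. The corresponding clique uses only colours in $Q$, and two of its vertices have the same colour. Hence two of the $a_i$ are linked. So the graph of linked pairs in $X_b$ has at most $k$ components, and it contains a forest $T_b$ with at least $|X_b|-k$ edges. These forests are edge-disjoint, and together they have at least $d_j|X|-k|B|\geq M_j|A|$ edges.

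Define a graph $\Gamma$ on the pairs $(a,v)$ with $a\in X$ and $v\in W_j(a)$. For each edge $aa'$ of a forest $T_b$, add one edge $(a,v)(a',v')$, where $v$ and $v'$ lie in the same monochromatic component. Then $\Gamma$ has at least as many edges as vertices, so it contains a cycle. The second coordinates along this cycle lie in one monochromatic component $Z$. The first coordinates form a closed trail in $\bigcup_bT_b$, which contains a cycle. The latter cycle is not contained in one forest. Replace each of its maximal subpaths within a forest $T_b$ by the two-edge path through $b$. This gives a non-backtracking closed walk in $F$, so the cycle has at least $g/2$ vertices. Thus $Z$ meets at least $g/2$ of the sets $W_j(a)$, and $|Z|\geq g/(2k+2)>c$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Earth-Moon Colouring and Thickness}
\label{SecThickness}

This section proves Theorem~\ref{Thickness}. The upper bound uses planarity only through the following result of Gon\c{c}alves.

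\begin{thm}[\cite{Goncalves}]
\label{Forests}
The edges of every planar graph can be partitioned into three forests, one of which has maximum degree at most $4$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{Thickness}]
Let $G$ have thickness at most $t$. By Theorem~\ref{Forests}, $G=G_1\cup G_2$, where $G_1$ is a union of $t$ forests with $\Delta(G_1)\leq4t$, and $G_2$ is a union of $2t$ forests. Thus
\[\tfrac14\mad(G_1)+\tfrac12\mad(G_2)\leq\tfrac14\cdot2t+\tfrac12\cdot4t=\tfrac52t,\]
and the upper bound follows from Theorem~\ref{Main}.

For the lower bound, fix $c$ and let $j:=\ceil{t/2}$. By Lemma~\ref{Line}, there is a union $H_0$ of $t$ linear forests that is not $j$-colourable with clustering $c$. For $i\in[2t]$, obtain $H_i$ from $c$ disjoint copies of $H_{i-1}$ by adding a vertex adjacent to all the others, called an \emph{apex of rank $i$}. In a colouring of $H_i$ with clustering $c$, some copy of $H_{i-1}$ avoids the colour of this apex. By induction, $H_{2t}$ is not $(j+2t)$-colourable with clustering $c$, and $j+2t=\ceil{\frac52t}$.

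It remains to show that $H_{2t}$ has thickness at most $t$. Let its $i$-th layer consist of the $i$-th linear forest in each copy of $H_0$, together with the edges that were added with the apices of ranks $2i-1$ and $2i$. Each block of this layer is a subgraph of the join of $K_2$ and a path, which is planar. So each layer is planar.
\end{proof}

It is open whether the lower bound $\ceil{\frac52t}+1$ is exact for every $t$.

\end{document}
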